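\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\mk}[1]{\underline{#1}}

\title{A short proof that 4-uniform Maker-Breaker\\ and Maker-Maker games are PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Galliot proved that Maker-Breaker and Maker-Maker games are \PSPACE-complete on 4-uniform hypergraphs of bounded maximum degree. We give a short proof of this theorem by a direct reduction from quantified Boolean formulas. The construction has four kinds of edges and maximum degree~10. One pairing argument defeats every move that Maker plays out of order, and the Maker-Maker case follows from the same construction by counting the second player's vertices in each edge.
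\end{abstract}

\section{Introduction}

\textbf{Positional games.} In a \emph{positional game} \cite{HJ,ES}, two players alternately pick free vertices of a finite hypergraph. A player who owns every vertex of an edge has \emph{filled} it. The \emph{rank} of the hypergraph is the largest size of an edge, and the hypergraph is \emph{$k$-uniform} if every edge has size $k$. The \emph{degree} of a vertex is the number of edges containing it.

\medskip
\textbf{Maker-Maker games.} Under the \emph{Maker-Maker} convention, the first player (FP) and the second player (SP) race to fill an edge, and the game is drawn if neither succeeds. The associated decision problem asks whether FP can force a win.

\medskip
\textbf{Maker-Breaker games.} Under the \emph{Maker-Breaker} convention \cite{CE}, Maker moves first and wins if she ever fills an edge. Otherwise Breaker wins. Here the question is whether Maker can force a win. If she cannot, then neither can FP on the same hypergraph, since SP may play as Breaker would.

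\medskip
\textbf{Algorithmic complexity.} Both problems are in \PSPACE, as the game tree has depth at most the number of vertices. Maker-Breaker games were shown to be \PSPACE-hard for rank 11 by Schaefer \cite{Schaefer}, for rank 6 by Rahman and Watson \cite{RW}, and for rank 5 by Koepke \cite{Koepke}. Rank 3 is solvable in polynomial time \cite{GGS}. Hardness of Maker-Maker games is due to Byskov \cite{Byskov}, and to Galliot and S\'enizergues \cite{GS} for rank 4. Oijid \cite{Oijid} obtained hardness for bounded degree in both conventions, with larger edges.

Galliot \cite{Galliot} then proved that both problems are \PSPACE-complete on 4-uniform hypergraphs of maximum degree at most 12. This is the only proof of the theorem that we know. (The preprint \cite{Bahack} announces a companion paper on rank-4 Maker-Breaker games, which we have not seen.) Like Koepke, Galliot reduces from a restricted form of Generalized Geography. His argument uses six gadgets, more than twenty explicit pairings, a lemma on greedy moves for each convention, and a case analysis of Maker's deviations.

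\medskip
\textbf{Our contribution.} We reprove Galliot's theorem for both conventions, with degree bound 10. We reduce directly from quantified Boolean formulas, and variables and clauses get essentially the same gadget. The main point is that each gadget has a vertex lying in all of its edges, and that a single pairing can be shifted so as to release this vertex. Breaker then uses it to replace whichever vertex Maker has taken out of order (Claim~\ref{cla:pairing}). We never need to show that a move is optimal, because we give an explicit strategy for the winner.

Several ingredients are borrowed. Encoding literals by vertices is standard, and punishing departures from a ``regular play'' by pairings is the method of \cite{RW,Koepke,Galliot}. A pairing is shifted along a path in \cite{Oijid}. The three edges that let Breaker choose a truth value also occur, for another purpose, in the in-degree-2 gadgets of \cite{Galliot}. Our ring is a \emph{necklace} from \cite{GGS} with one vertex added to each edge. The only result we use without proof is the \PSPACE-completeness of \textsc{3-QBF}. We do not revisit the further consequences that \cite{Galliot} draws from the shape of its gadgets, on the vertex-$C_4$-game and on non-uniform hypergraphs of degree 5.

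Section~\ref{sec:prelim} collects three standard lemmas. Section~\ref{sec:MB} treats Maker-Breaker games, Section~\ref{sec:MM} treats Maker-Maker games, and Section~\ref{sec:conclusion} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Positional games}

We let a Maker-Breaker game continue until no vertex is free, which does not affect the winner. Breaker \emph{kills} an edge by picking one of its vertices. In a given position, a \emph{pairing} is a set of disjoint pairs of vertices, none of which contains a vertex of Maker. A pairing \emph{guards} an edge if that edge is already killed or contains one of the pairs.

\begin{lemma}[folklore]\label{lem:pairing}
If Maker is to move and some pairing guards every edge, then Breaker has a winning strategy.
\end{lemma}

\begin{proof}
When Maker picks a paired vertex whose partner is free, Breaker picks the partner. Otherwise he plays anywhere. Maker never owns a whole pair, so she fills no edge.
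\end{proof}

Let $s$ be a vertex of a hypergraph $G$. We write $(G,s)$ for the Maker-Breaker game on $G$ in which Maker owns $s$ from the outset and also moves first. The \emph{double} of $G$ at $s$ is the union of two copies of $G$ that have only $s$ in common.

\begin{lemma}[folklore]\label{lem:double}
If Breaker wins $(G,s)$, then he wins the Maker-Breaker game on the double of $G$ at $s$.
\end{lemma}

\begin{proof}
Breaker simulates one game $(G,s)$ in each copy, and answers every move in the copy where it was made. If Maker picks $s$, or the simulated game is over, or his strategy asks for a vertex he already owns, he picks any free vertex and does not record it in the simulations. In each copy, Maker's actual vertices are also hers in the simulation, so she fills no edge.
\end{proof}

\subsection{Quantified Boolean formulas}

An instance of \textsc{3-QBF} is a formula $\Phi=Q_1x_1\cdots Q_nx_n\,\varphi$, where $Q_j\in\{\exists,\forall\}$ and $\varphi$ is a conjunction of clauses with at most three literals each. Deciding whether $\Phi$ is true is \PSPACE-complete \cite{SM}. The following normal form comes from Tovey's trick \cite{Tovey}, applied to quantified formulas in \cite{Oijid}.

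\begin{lemma}\label{lem:qbf}
\textsc{3-QBF} remains \PSPACE-complete when every literal lies in at most two clauses, $n\ge2$, and $Q_1=Q_2=\forall$.
\end{lemma}

\begin{proof}
Replace the $r\geq 1$ occurrences of a variable $x$ by new variables $x^1,\dots,x^r$, quantified existentially at the end of the prefix. Add the clauses $x\Rightarrow x^1$, $x^1\Rightarrow x^2$, \dots, $x^r\Rightarrow x$, which force every $x^i$ to equal $x$. After doing this for each original variable, put two unused universal variables in front.
\end{proof}

We will assign values to $x_1,x_2,\dots$ in order. The \emph{residual formula} is $\Phi$ with the values chosen so far substituted. If it is true, then it stays true for some value of the next variable when that variable is existential, and for both values when it is universal. If it is false, the same holds with the two quantifiers exchanged.

\section{\PSPACE-completeness of 4-uniform Maker-Breaker games}\label{sec:MB}

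\begin{theorem}\label{the:MB}
The Maker-Breaker problem is \PSPACE-complete on 4-uniform hypergraphs of maximum degree at most $10$.
\end{theorem}

Fix a formula $\Phi$ as in Lemma~\ref{lem:qbf}. Let $C_{n+1},\dots,C_m$ be its clauses, seen as sets of literals. For $1\le j\le n$, let $C_j$ be the tautological clause $\{x_j,\ol{x_j}\}$. We call an index $j$ \emph{existential} or \emph{universal} if $j\le n$ and $Q_j$ is $\exists$ or $\forall$ respectively.

\subsection{Idea of the construction}

Imagine that Maker wants to fill one large edge $\{p_1,\dots,p_m\}$. She must make a threat with every move, or else Breaker takes some $p_j$. We let her pick $p_j$ with a threat once she owns $p_{j-1}$ and a literal of $C_j$. She therefore has to choose a literal of each variable in turn, and then pass a test for each clause. For a universal variable she picks $p_j$ first, and Breaker's reply can decide which literal she gets.

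To obtain rank 4, we replace the large edge by a ring of $m$ small edges, one through each $p_j$. Maker wins on the ring once she owns all the $p_j$. The danger is that she could play in the ring early and split it in two. Claim~\ref{cla:pairing} handles this together with all her other premature moves.

\subsection{The gadgets and their pairings}

The hypergraph $G$ has the following vertices: a vertex $s$, the $2n$ literals, vertices $p_j,y_j,z_j$ for $1\le j\le m$, and vertices $q_j$ for $1\le j<m$. We set
\[ p_0=q_0=q_m=s. \]
The edges are:
\[
\begin{array}{lll}
\text{\emph{test edges}} & \{p_{j-1},\,p_j,\,y_j,\,\ell\} & \text{for } 1\le j\le m \text{ and } \ell\in C_j,\\[2pt]
\text{\emph{ring edges}} & \{q_{j-1},\,q_j,\,z_j,\,p_j\} & \text{for } 1\le j\le m,\\[2pt]
\text{\emph{$\forall$-edges}} & \{p_{j-1},\,p_j,\,x_j,\,\ol{x_j}\} & \text{for universal } j,\\[2pt]
\text{\emph{$\exists$-edges}} & \{p_{j-2},\,p_{j-1},\,x_j,\,\ol{x_j}\} & \text{for existential } j \text{ (so } j\ge3).
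\end{array}
\]
The reduction outputs the double $H$ of $G$ at $s$.

The \emph{gadget} $G_j$ consists of the test edges and the ring edge of index $j$, together with the $\forall$-edge of index $j$ if there is one. Thus \emph{every edge of $G_j$ contains $p_j$}. The $\exists$-edges belong to no gadget. For $1\le k\le m$, let
\[ W_k=\{p_j,y_j,z_j : k\le j\le m\}\cup\{q_j : k\le j<m\}\cup\{x_j,\ol{x_j} : j\ge k \text{ universal}\}. \]

\begin{claim}\label{cla:pairing}
For every $1\le k\le m$ and every vertex $v$ of $G$, there is a set $\Pi_{k,v}$ of disjoint pairs of vertices of $W_k\setminus\{v\}$ such that each edge of $G_{k+1},\dots,G_m$ contains one of these pairs.
\end{claim}

\begin{proof}
For $k<j\le m$, take as \emph{pairs of index $j$}
\[ \{p_{j-1},y_j\},\qquad \{q_{j-1},z_j\},\qquad\text{and, if $j$ is universal, } \{x_j,\ol{x_j}\}. \]
These pairs are disjoint and lie in $W_k$, and each edge of $G_j$ contains a pair of index $j$. If none of them contains $v$, we are done.

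Suppose that $v$ is in a pair of index $h$. For every $j>h$, replace $\{p_{j-1},y_j\}$ by $\{p_j,y_j\}$, which also lies in all the test edges of $G_j$. The pairs are still disjoint, and $p_h$ is now unused. Replace $v$ by $p_h$ in its pair. Every edge of $G_h$ contains $p_h$, so any edge of $G_h$ that contained the old pair contains the new one.
\end{proof}

\subsection{Regular play and Maker's strategy}

Suppose that $\Phi$ is true. On $H$, Maker starts by picking $s$. Breaker's reply misses one of the two copies of $G$, and \emph{regular play} takes place in that copy. It consists of stages $j=1,\dots,m$ and a final stage, listed below with Maker's moves underlined.
\[
\begin{array}{l|l}
\text{Stage} & \text{Moves}\\ \hline
j \text{ existential} & \mk{\ell},\ \ol{\ell},\ \mk{p_j},\ y_j \quad\text{where Maker chooses } \ell\in\{x_j,\ol{x_j}\}\rule{0pt}{13pt}\\[5pt]
j \text{ universal} & \mk{p_j}, \text{ then } (x_j,\ \mk{\ol{x_j}},\ y_j) \text{ or } (\ol{x_j},\ \mk{x_j},\ y_j) \text{ or } (y_j,\ \mk{x_j},\ \ol{x_j})\\[5pt]
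n<j\le m & \mk{p_j},\ y_j\\[5pt]
\text{final} & \mk{q_1},\ z_1,\ \dots,\ \mk{q_{m-2}},\ z_{m-2},\ \mk{q_{m-1}}
\end{array}
\]
Different stages use different vertices, so all these moves are legal. In stage $j\le n$, each player gets one literal of $x_j$, and we declare Maker's literal true. In existential stages she chooses $\ell$ so that the residual formula stays true. A later move of Breaker is \emph{irregular} if the table does not prescribe it. In particular, any reply to $q_{m-1}$ is irregular.

\begin{claim}\label{cla:maker}
If $\Phi$ is true, then Maker can fill an edge within two moves of Breaker's first irregular move. In particular, she wins on $H$.
\end{claim}

\begin{proof}
The residual formula stays true throughout, so Maker owns a literal of $C_j$ in every stage $j>n$. There are three situations in which Breaker has to move.
\begin{itemize}[noitemsep]
\item Maker has just picked $p_j$ with $j$ universal. Any two of $x_j,\ol{x_j},y_j$ form an edge with her vertices $p_{j-1},p_j$. If Breaker picks none of these three, she picks one of them and then another.
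\item Maker has just picked $q_{m-1}$. As $q_m=s$ is hers, each of $z_{m-1}$ and $z_m$ completes a ring edge, and Breaker can take only one.
\item In every other situation, Breaker's prescribed move is the last free vertex of an edge whose other three vertices are Maker's. This is a test edge for $y_j$, a ring edge for $z_j$, and the $\exists$-edge or $\forall$-edge of index $j$ for a literal of $x_j$. If he plays elsewhere, she fills that edge at once.\qedhere
\end{itemize}
\end{proof}

\subsection{Breaker's strategy}

\begin{claim}\label{cla:breaker}
If $\Phi$ is false, then Breaker wins on $H$.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:double}, it is enough to win $(G,s)$. Breaker keeps a counter $k\in\{1,\dots,m\}$, a pairing $\Pi$ made of free vertices, and values for the variables $x_j$ with $j<k$. He maintains the following properties whenever Maker is to move.
\begin{enumerate}[label=(\alph*),noitemsep]
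\item The vertices of $W_k$ are free, and $\Pi$ uses none of them.
\item For each existential $j\ge k$, either $\{x_j,\ol{x_j}\}\in\Pi$ or Breaker owns one of these two literals.
\item $\Pi$ guards the $\exists$-edges and the edges of $G_1,\dots,G_{k-1}$.
\item Breaker owns every literal that has been set to false, the clauses $C_1,\dots,C_{k-1}$ are satisfied, and the residual formula is false.
\end{enumerate}
They hold at the start with $k=1$ and $\Pi=\{\{x_j,\ol{x_j}\}: j \text{ existential}\}$.

If Maker picks a vertex in a pair of $\Pi$, Breaker picks its partner and removes the pair from $\Pi$. This preserves (a)--(d). So suppose that she picks a vertex $v$ not used by $\Pi$.

\emph{Breaker wins if his reply leaves every edge of $G_k$ killed.} Indeed, $\Pi\cup\Pi_{k,v}$ is then a pairing by (a), it guards every edge by (c) and Claim~\ref{cla:pairing}, and Lemma~\ref{lem:pairing} applies. This settles two cases.
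\begin{enumerate}[label=(\arabic*)]
\item If $v\neq p_k$, he picks $p_k$, which lies in every edge of $G_k$.
\item If $v=p_k$, $k>n$ and $C_k$ is false, then the test edges of $G_k$ are already killed, by (d). He picks $z_k$ and kills the ring edge.
\end{enumerate}
In the two remaining cases, $v=p_k$ and the game goes on.
\begin{enumerate}[label=(\arabic*),resume]
\item Suppose that $k\le n$ and that both $x_k$ and $\ol{x_k}$ are free. Breaker gives $x_k$ a value that keeps the residual formula false, and picks the false literal. This kills one test edge of $G_k$ and the edge containing both literals. He removes $\{x_k,\ol{x_k}\}$ from $\Pi$ if it is there, and pairs the true literal with $y_k$, which guards the other test edge.
\item Otherwise he picks $y_k$, which kills all the test edges of $G_k$. If $k>n$, then $C_k$ is true, as we are not in case (2). If $k\le n$, then $k$ is existential by (a), and he owns a literal of $x_k$ by (b). He sets that literal to false, and the residual formula stays false because $Q_k=\exists$. Either way, $G_k$ has no $\forall$-edge.
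\end{enumerate}
In cases (3) and (4), the clauses $C_1,\dots,C_k$ are satisfied while the residual formula is false, so $k<m$. Breaker adds $\{q_k,z_k\}$ to $\Pi$, which guards the ring edge of $G_k$. The new pairs are free, disjoint from the other pairs of $\Pi$, and outside $W_{k+1}$. Hence (a)--(d) hold for $k+1$, and he increases the counter.

As long as (a) holds, the vertex $p_k$ is free and the game is not over. So case (1) or case (2) eventually occurs, and Breaker wins.
\end{proof}

\subsection{Concluding statements}

By Claims~\ref{cla:maker} and~\ref{cla:breaker}, Maker wins on $H$ if and only if $\Phi$ is true. The hypergraph $H$ is 4-uniform and can be built in polynomial time.

It remains to bound the degrees. In each copy of $G$, the vertex $s$ lies in the four edges of $G_1$ and in the last ring edge, so it has degree 10 in $H$. For $j\ge1$, the vertex $p_j$ lies in at most four edges of $G_j$, three edges of $G_{j+1}$ and two $\exists$-edges. A literal lies in at most three test edges and one other edge. All remaining vertices have degree at most 3. This proves Theorem~\ref{the:MB}.\qed

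\section{\PSPACE-completeness of 4-uniform Maker-Maker games}\label{sec:MM}

\begin{theorem}\label{the:MM}
The Maker-Maker problem is \PSPACE-complete on 4-uniform hypergraphs of maximum degree at most $10$.
\end{theorem}

\begin{proof}
We use the same hypergraph $H$. If $\Phi$ is false, SP follows Claim~\ref{cla:breaker} and FP fills no edge. If $\Phi$ is true, FP follows Claim~\ref{cla:maker}, and we must check that SP cannot fill an edge first.

Call an edge \emph{open} if FP owns none of its vertices. Until SP's first irregular move, he owns at most one vertex of each open edge. This is clear in the copy of $G$ containing his first move, since he has no other vertex there. In the other copy, he picks $y_j$ or $z_j$ only after FP has picked $p_j$, so these vertices lie in no open edge. His other vertices are literals. He never owns both literals of a variable, and no edge contains literals of two different variables.

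By Claim~\ref{cla:maker}, SP makes at most two more moves before FP fills an edge, counting the irregular move itself. So he never owns more than three vertices of an open edge, and FP wins.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

One reduction gives \PSPACE-completeness for both conventions on 4-uniform hypergraphs of bounded degree. For Maker-Breaker games, the edge size cannot be lowered unless $\textsf{P}=\PSPACE$ \cite{GGS}. To our knowledge, Maker-Maker games of rank 3 remain open. So does the question, raised in \cite{Galliot}, of what happens when any two edges share at most one vertex. Our construction does not address it, since the test edges of a gadget share three vertices.

\end{document}
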